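\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\SMA}{\mathcal{S}^{\A}_{\M}}
\newcommand{\PSH}{\operatorname{PSH}_{\log}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\dc}{\operatorname{(dc)}}
\newcommand{\mg}{\operatorname{(mg)}}
\newcommand{\nq}{\operatorname{(nq)}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

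\begin{document}

\title[The moment mapping on closed sets]{Surjectivity of the moment mapping in Gelfand-Shilov spaces on arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment problem is considered for Gelfand-Shilov functions supported in an arbitrary closed set $K\subseteq\R^d$. For derivation closed weight sequences we characterize the surjectivity of the moment mapping by a Phragm\'en-Lindel\"of condition. Under moderate growth, and so for all the classical spaces, this condition reduces to a single series built from the Green functions of large pieces of $K$. The known criteria for the line and the half-line are two instances of it. We evaluate the series for convex sets, double cones and unions of intervals, where the critical Gevrey order takes every value in $[2,\infty]$.
\end{abstract}

\maketitle

\section{Introduction}
By a classical theorem of Boas \cite{Boas} and P\'olya \cite{Polya}, any sequence of complex numbers is the moment sequence of a complex measure on $[0,\infty)$. A.~J.~Dur\'an \cite{Duran} showed that the measure may be given a density in the Schwartz space. The subject has since grown in two directions. In the first one, the support is varied. Estrada \cite{Estrada} passed to several variables. Schm\"udgen \cite{Sch} described the closed sets $K\subseteq\R^d$ that carry measures with arbitrary moments, and Debrouwere \cite{D25} did the same for Schwartz functions and for rapidly decreasing ultradifferentiable functions. These results do not relate the decay of the solution to the growth of the data.

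The second direction is about this relation. Let $\M=(M_p)_{p\in\N}$ and $\A=(A_p)_{p\in\N}$ be log-convex sequences, with quotients $m_p=M_{p+1}/M_p$ and $a_p=A_{p+1}/A_p$. We write $\SMA(K)$ for the space of all $\varphi\in C^\infty(\R^d)$ supported in $K$ such that
$$
\sup_{\alpha,\beta\in\N^d}\sup_{x\in\R^d}\frac{|x^\alpha\partial^\beta\varphi(x)|}{k^{|\alpha|+|\beta|}M_{|\alpha|}A_{|\beta|}}<\infty
$$
for some $k>0$. We write $\Lambda_\M$ for the space of multi-sequences with $|c_\alpha|\le Ch^{|\alpha|}M_{|\alpha|}$ for some $C,h>0$. If $\M$ is derivation closed, we have the \emph{moment mapping}
$$
\mathcal M:\SMA(K)\to\Lambda_\M,\qquad \mathcal M(\varphi)=\Big(\int_{\R^d} x^\alpha\varphi(x)\dd x\Big)_{\alpha\in\N^d},
$$
and the question is when it is onto. For the line and the half-line the answer is given by the conditions
$$
(\ga_s)\qquad\limsup_{p\to\infty}\frac1p\sum_{q\ge p}\Big(\frac{m_p}{m_q}\Big)^{1/s}<\infty.
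$$
For $K=\R$ the question is the Fourier transform of the Borel problem, which Petzsche \cite{Pet} solved by $(\ga_1)$. For $K=[0,\infty)$, after work of Lastra and Sanz \cite{LS}, the condition $(\ga_2)$ was shown to be necessary and sufficient by Debrouwere, Jim\'enez-Garrido and Sanz \cite{DJS} under moderate growth, and by Debrouwere \cite{D20} under derivation closedness. The proofs use the Laplace transform or the substitution $x\mapsto x^2$, and are tied to the half-line. We know of no earlier criterion that goes beyond these two sets and their Cartesian products.

Our aim is to join the two directions and settle the surjectivity problem for every closed set in every dimension. We take $\A$ non-quasianalytic and of moderate growth. The regularity of the solutions enters only through the sets
\begin{equation}\label{Keps}
K_\ep=\Big\{x\in\R^d \,\Big|\, \operatorname{dist}(x,\R^d\setminus K)\ge\ep\sum_{q\ge n(|x|)}\frac1{a_q}\Big\},\qquad\ep>0,
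\end{equation}
where $n(t)=1+\#\{p\mid m_p\le t\}$. Theorem \ref{main} shows, for all derivation closed $\M$, that surjectivity is equivalent to a Phragm\'en-Lindel\"of principle for these sets. Next, let $g_E(R,T)$ be the supremum over $|z|\le R$ of the pluricomplex Green function, with pole at infinity, of $E\cap\{|x|\le T\}$. Theorem \ref{series} states that, for $\M$ of moderate growth, \emph{$\mathcal M$ is surjective if and only if}
\begin{equation}\label{S}
\limsup_{p\to\infty}\frac1p\sum_{q\ge p}g_E(m_p,m_q)<\infty
\end{equation}
\emph{holds for $E=K_\ep$ and some $\ep>0$.} Moderate growth of $\M$ may be dropped if $g_{K_\ep}(T,T)$ is bounded for large $T$, for instance if $K$ contains an open cone. For the line $g_E\asymp R/T$, and for the half-line $g_E\asymp (R/T)^{1/2}$. This accounts for the exponents in $(\ga_1)$ and $(\ga_2)$.

General supports behave in ways that the half-line does not suggest. Consider the classical spaces $\mathcal S^\sigma_s(K)$, where $M_p=p!^s$ and $A_p=p!^\sigma$ with $\sigma>1$. If $K$ consists of intervals of fixed length centered at the points $e^{b\sqrt j}$, then $\mathcal M$ is onto exactly when $s>2$ and $\pi s\cot(\pi/s)>b^2/2$. If $K$ consists of intervals of length $2j^{-a}$ centered at the positive integers $j$, then it is onto exactly when $2<s\le(\sigma-1)/a$. In the second case, allowing slower decay can destroy solvability.

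Our approach is by duality, in the spirit of the sufficient sets of Ehrenpreis \cite{Ehr}. The use of Phragm\'en-Lindel\"of conditions to decide surjectivity goes back to H\"ormander \cite{H73}; see also Meise, Taylor and Vogt \cite{MTV}. We also rely on Bang's estimate for flat functions \cite{Bang} and on $L^2$-methods for $\bar\partial$. For the companion problem of uniqueness on closed subsets of the line, which we do not treat, criteria in terms of harmonic measure are due to Borichev and Sodin \cite{BS}.

Section \ref{prelim} collects what we need on weight sequences, Gelfand-Shilov spaces and plurisubharmonic functions. Section \ref{sect-main} contains the Phragm\'en-Lindel\"of characterization, and Section \ref{sect-series} converts it into \eqref{S}. In Section \ref{sect-ex} we compute critical orders, and we answer in the negative a question left open in \cite{D25}.

\section{Preliminaries}\label{prelim}
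\subsection{Weight sequences}
By a \emph{weight sequence} we mean a positive sequence $\M$ with $M_0=1$ whose quotients $m_p$ are nondecreasing and tend to infinity. Our $M_p$ corresponds to $p!M_p$ in \cite{DJS}, so the condition $\ga(\M)>1$ of that paper is our $(\ga_2)$. We use the following conditions, in which $C_0,H$ are constants:
\begin{itemize}
\item[$\dc$] $M_{p+1}\le C_0H^{p+1}M_p$ for all $p\in\N$;
\item[$\mg$] $M_{p+q}\le C_0H^{p+q}M_pM_q$ for all $p,q\in\N$;
\item[$\nq$] $\sum_p1/m_p<\infty$.
\end{itemize}
\emph{Throughout, $\M$ is a weight sequence satisfying $\dc$, $\A$ is a weight sequence satisfying $\mg$ and $\nq$, and $K\subseteq\R^d$ is closed.} The letters $C,c$ denote positive constants that may change from line to line.

For $t\ge0$ put
$$
\om(t)=\sup_p\log\frac{t^p}{M_p}=\sum_p\log^+\frac t{m_p},\qquad\nu(t)=\#\{p\mid m_p\le t\},\qquad n(t)=1+\nu(t).
$$
Then $\om(m_p)=\log(m_p^p/M_p)$, $\om(t)/\log t\to\infty$, and
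\begin{equation}\label{incr}
\nu(t/L)\log L\le\om(t)-\om(t/L)\le\nu(t)\log L,\qquad L\ge1.
\end{equation}
Condition $\dc$ means that $m_p\le C_0H^{p+1}$, so
\begin{equation}\label{logn}
\log(2+t)\le Cn(t).
\end{equation}
By \eqref{incr} and \eqref{logn}, for each $N$ there is $L_N\ge1$ such that, for every $k>0$,
\begin{equation}\label{absorb}
(1+t)^N\exp\om\Big(\frac{t+1}{L_Nk}\Big)\le C_{N,k}\exp\om\Big(\frac tk\Big),\qquad t\ge0.
\end{equation}

If $\M$ satisfies $\mg$, then $m_p^p\le M_{2p}/M_p\le C^pM_p$, and it follows that $m_{2p}\le Cm_p$. Also $2\om(t/H)\le\om(t)+C$ by \cite[Prop.\ 3.6]{Kom}, so \eqref{incr} gives $\om(t/H)\le\nu(t)\log H+C$. Iterating the first of these two inequalities, we obtain that under $\mg$
\begin{equation}\label{mgom}
\forall\eta>0\ \exists L\ge1:\quad\om(t/L)\le\eta\,\nu(t)\quad\text{for all large }t.
\end{equation}

We set $r_j=\sum_{q\ge j}1/a_q$ and $\rho(t)=r_{n(t)}$. From $a_{2q}\le Ca_q$ we get $r_j\le Cr_{2j}$ and $j/a_j\le Cr_j$. We call $n$ \emph{doubling} if $n(2t)\le Cn(t)$ for all $t\ge0$. In that case there are $C,N$ with
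\begin{equation}\label{poly}
n(t)+1/\rho(t)\le C(1+t)^N,\qquad\rho(t)\le C\rho(2t+1).
\end{equation}

\subsection{Gelfand-Shilov spaces}
For $l\ge1$ let
$$
\|\varphi\|_l=\sup_{\beta\in\N^d}\sup_{x\in\R^d}\frac{|\partial^\beta\varphi(x)|e^{\om(|x|/l)}}{l^{|\beta|}A_{|\beta|}},
$$
and let $U_l$ be the set of smooth functions supported in $K$ with $\|\varphi\|_l\le1$. Then $\SMA(K)=\bigcup_{l\ge1}lU_l$, and each $U_l$ is compact in the Schwartz space. Likewise, $\Lambda_\M$ is the union of the Banach spaces $\Lambda_{\M,h}$ with norms $\sup_\alpha|c_\alpha|/(h^{|\alpha|}M_{|\alpha|})$. By \eqref{absorb}, $\mathcal M$ maps $\SMA(K)$ into $\Lambda_\M$.

Write $\delta_K(x)=\operatorname{dist}(x,\R^d\setminus K)\in[0,\infty]$, so that \eqref{Keps} reads $K_\ep=\{x\mid\delta_K(x)\ge\ep\rho(|x|)\}$. The next two lemmas show that $\rho$ is the right scale. Part $(a)$ of the first is essentially due to Bang \cite{Bang}.

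\begin{lemma}\label{flat}
$(a)$ Let $f\in C^\infty([0,t])$ be flat at $0$, with $|f^{(i)}|\le A_i$ for all $i$. If $t<r_j/5$, then $|f(t)|\le e^{-j}$.

$(b)$ For $l\ge1$ and each integer $\lambda\ge1$ there is $\eta\in(0,1/r_0]$ such that
$$
|\varphi(x)|\le\exp\big(\om(1)-\om(|x|/2l)-\lambda n(|x|)\big),\qquad\varphi\in U_l,\ x\notin K_\eta.
$$
\end{lemma}
\begin{proof}
$(a)$ The function $F=\sup_i|f^{(i)}|/(e^iA_i)$ is continuous and vanishes at $0$. Suppose that $|f(t)|>e^{-j}$. For $q\ge j$ let $t_q$ be the first point at which $F=e^{-q}$. There the supremum is attained at some $i\le q$. The mean value inequality for $f^{(i)}$ on $[t_{q+1},t_q]$ gives
$$
e^{-q}\le e^{-q-1}+(t_q-t_{q+1})e^{1-q}a_i.
$$
Hence $t_q-t_{q+1}\ge1/(5a_q)$, and summing over $q$ yields $t\ge r_j/5$.

$(b)$ Since $r_j\le C_\lambda r_{\lambda j}$, we can choose $\eta\le1/r_0$ so that $\eta\sqrt d\,l\,r_j\le r_{\lambda j}/5$ for all $j$. Let $x\notin K_\eta$. We may assume that $\delta_K(x)>0$, as otherwise $\varphi(x)=0$. Let $y$ be a nearest point of $\partial K$, at which $\varphi$ is flat. The segment from $y$ to $x$ has length at most $1$, so $\om(|\cdot|/l)\ge\om(|x|/2l)-\om(1)$ on it. Parametrize it with speed $1/(\sqrt d\,l)$ and apply $(a)$, with $j=\lambda n(|x|)$, to the restriction of $e^{\om(|x|/2l)-\om(1)}\varphi$.
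\end{proof}

\begin{lemma}\label{bump}
There is $C_1\ge1$ such that for every $j\ge1$ there is a smooth $\psi_j\ge0$ on $\R^d$, supported in $\{|y|\le C_1r_j\}$, with $\int\psi_j=1$ and $|\partial^\beta\psi_j|\le e^{C_1j}C_1^{|\beta|}A_{|\beta|}$ for all $\beta$.
\end{lemma}
\begin{proof}
Convolve the normalized characteristic functions of intervals of lengths $1/a_{\max(q,j)}$, $q\in\N$. By \cite[Thm.\ 1.3.5]{H1}, the result is a smooth probability density on an interval of length $j/a_j+r_j\le Cr_j$. Its $i$-th derivative is bounded by
$$
2^i\prod_{q\le i}a_{\max(q,j)}\le2^iA_{i+1}\frac{a_j^j}{A_j}\le C^{i+j}A_i.
$$
Now take the $d$-fold tensor power and use $A_iA_{i'}\le A_{i+i'}$.
\end{proof}

\subsection{Plurisubharmonic functions}
We write $B(R)$ for the closed ball in $\C^d$ with center $0$ and radius $R$. Let $\PSH$ be the set of plurisubharmonic functions $u\not\equiv-\infty$ on $\C^d$ with $u(z)\le C_u\log(2+|z|)$. Let $\mathcal L$ be the subset of those with $u(z)\le\log^+|z|+C_u$. For $E\subseteq\R^d$ and $0<R\le T$ we define
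$$
g_E(R,T)=\sup\{u(z)\mid z\in B(R),\ u\in\mathcal L,\ u\le0\text{ on }E\cap B(T)\}\in[0,\infty].
$$
This is the supremum over $B(R)$ of the Siciak-Zaharjuta extremal function of $E\cap B(T)$; see \cite[Ch.\ 5]{Kli}. It increases with $R$, and it decreases when $T$ or $E$ increases. We call $E$ \emph{thick} if $\limsup_{T\to\infty}g_E(T,T)<\infty$. For a closed subset of $\R$ this says that $E\cap[-T,T]$ has logarithmic capacity at least $cT$ for large $T$.

Since $\max_{B(R)}u$ is convex in $\log R$, every $u\in\mathcal L$ satisfies
\begin{equation}\label{slope}
\max_{B(R')}u\le\max_{B(R)}u+\log(R'/R),\qquad R\le R'.
\end{equation}
The Green function of $[-T,T]$, as a function of $z_1$, shows that
\begin{equation}\label{real}
g_E(R,T)\ge\operatorname{arcsinh}(R/T).
\end{equation}
We shall need three standard estimates.

\begin{lemma}\label{glue}
Let $u$ be plurisubharmonic on $\C^d$, and let $L>1$ and $b>0$. If $u\le b_0$ on $E\cap B(T)$ and $u\le b_0+b$ on $B(LT)$, then $u\le b_0+b\,g_E(R,T)/\log L$ on $B(R)$ for $R\le T$.
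\end{lemma}
\begin{proof}
Consider the function equal to $\max\{b^{-1}(u-b_0)\log L,\log(|z|/T)\}$ for $|z|<LT$ and to $\log(|z|/T)$ elsewhere. It belongs to $\mathcal L$ and is nonpositive on $E\cap B(T)$.
\end{proof}

\begin{lemma}\label{twoconst}
Let $v$ be plurisubharmonic on $\C^d$, $x\in\R^d$, $t>0$ and $b\ge0$. Suppose that $v\le b_0+b$ on $x+B(t)$ and $v\le b_0$ at the real points of this ball. Then $v(z)\le b_0+3b|z-x|/t$ for $|z-x|\le t/2$.
\end{lemma}
\begin{proof}
For non-real $z$, restrict $v$ to $\zeta\mapsto\operatorname{Re}z+\zeta\operatorname{Im}z/|\operatorname{Im}z|$ on the upper half of the disk $|\zeta|\le t/2$. The harmonic measure of the semicircle at the point $iy$ is $\frac4\pi\arctan(2y/t)\le3y/t$.
\end{proof}

\begin{lemma}\label{dbar}
Let $v\in\PSH$ and $v(z_0)>-\infty$. There is a polynomial $P$ such that $|P(z_0)|=(2+|z_0|)^{-d-2}e^{v(z_0)}$ and
$$
|P(z)|\le C\tau^{-d}(1+|z|)^{d+2}\exp\max_{z+B(\tau)}v,\qquad z\in\C^d,\ 0<\tau\le1,
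$$
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
The Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic function $f$ on $|z-z_0|<1$ with $f(z_0)=e^{v(z_0)}$ and $\int|f|^2e^{-2v}\le C$. Let $\chi$ be a cut-off function for this ball which equals $1$ for $|z-z_0|\le1/2$. By \cite[Thm.\ 4.4.2]{H2}, there is $w$ with $\bar\partial w=f\bar\partial\chi$ and
$$
\int_{\C^d}|w|^2e^{-2v}|z-z_0|^{-2d}(1+|z-z_0|^2)^{-2}\le C.
$$
This forces $w(z_0)=0$. Thus $F=\chi f-w$ is entire, $F(z_0)=e^{v(z_0)}$, and $\int|F|^2e^{-2v}(1+|z-z_0|^2)^{-d-2}\le C$. The sub-mean value inequality gives the stated bound for $P=(2+|z_0|)^{-d-2}F$. Since $v\in\PSH$, the function $P$ is a polynomial.
\end{proof}

\section{The moment problem on a closed set}\label{sect-main}
Let $h,k\ge1$. We say that $E\subseteq\R^d$ satisfies $\PL(h,k)$ if there is $C$ such that, for all $u\in\PSH$,
$$
u(x)\le\om(|x|/k)\ \text{ on }E\quad\Longrightarrow\quad u(z)\le\om(|z|/h)+C\ \text{ on }\C^d.
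$$
The property persists if $E$ or $k$ is enlarged, or if $h$ is decreased. Note that $u-\om(|\cdot|/h)$ attains a finite maximum for each $u\in\PSH$. The content of $\PL(h,k)$ is that the bound does not depend on $u$.

\begin{theorem}\label{main}
Let $\M$ be a weight sequence satisfying $\dc$, let $\A$ be a weight sequence satisfying $\mg$ and $\nq$, and let $K\subseteq\R^d$ be closed. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\mathcal M:\SMA(K)\to\Lambda_\M$ is surjective.
\item[$(ii)$] For every $h\ge1$ there are $l\ge1$ and a linear right inverse of $\mathcal M$ on $\Lambda_{\M,h}$ which is bounded for the norm $\|\cdot\|_l$.
\item[$(iii)$] For every $h\ge1$ there is $k\ge1$ such that $K_{1/k}$ satisfies $\PL(h,k)$.
\end{itemize}
\end{theorem}

Two lemmas prepare the proof. For a polynomial $P=\sum P_\alpha z^\alpha$ we put
$$
|P|_h=\sup_{z\in\C^d}|P(z)|e^{-\om(|z|/h)},\qquad\|P\|_l^*=\sup_{\varphi\in U_l}\Big|\int_{\R^d} P\varphi\dd x\Big|.
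$$

\begin{lemma}\label{dual}
Each of $(i)$ and $(ii)$ is equivalent to the following statement:
\begin{itemize}
\item[$(*)$] For every $h\ge1$ there are $l\ge1$ and $C$ such that $|P|_h\le C\|P\|_l^*$ for all polynomials $P$.
\end{itemize}
\end{lemma}
\begin{proof}
The sets $\mathcal M(U_l)$ are absolutely convex and compact in $\C^{\N^d}$.

$(i)\Rightarrow(*)$: The closed sets $\Lambda_{\M,h}\cap\mathcal M(lU_l)$, $l=1,2,\dots$, cover $\Lambda_{\M,h}$. By Baire's theorem, the unit ball of $\Lambda_{\M,h}$ lies in $C\mathcal M(U_l)$ for some $C,l$. For each $z\in\C^d$ this ball contains the sequence $(z^\alpha e^{-\om(|z|/h)})_\alpha$. Pairing it with $(P_\alpha)_\alpha$ gives $(*)$.

$(*)\Rightarrow(ii)$: Apply $(*)$ with $h'=2\sqrt d\,h$. Cauchy's inequality on the polydisk of radius $2hm_{|\alpha|}$ gives
$$
(2h)^{|\alpha|}M_{|\alpha|}|P_\alpha|\le|P|_{h'}\le C\|P\|_l^*.
$$
The dual of $\C^{\N^d}$ is the space of polynomials. By the bipolar theorem, the $\alpha$-th unit vector therefore equals $\mathcal M(\varphi_\alpha)$ for some $\varphi_\alpha\in C(2h)^{-|\alpha|}M_{|\alpha|}^{-1}U_l$. The mapping $(c_\alpha)_\alpha\mapsto\sum c_\alpha\varphi_\alpha$ is the required right inverse.

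$(ii)\Rightarrow(i)$ is trivial.
\end{proof}

\begin{lemma}\label{doubling}
If $(*)$ holds, or if some $E\subseteq\R^d$ satisfies $\PL(1,k)$ for some $k$, then $n$ is doubling.
\end{lemma}
\begin{proof}
In both cases there are $k\ge1$ and $C$ with the following property: a polynomial in one variable with $|P(x)|\le e^{\om(|x|/k)}$ on $\R$ satisfies $|P(z)|\le Ce^{\om(|z|)}$ on $\C$. To see this, regard $P$ as a function of $z_1$, and in the first case use \eqref{absorb} to bound $\|P\|_l^*$. The property applies to
$$
P(z)=\prod_{q\le N,\ q\text{ odd}}\Big(1-\frac{z^2}{k^2m_q^2}\Big),
$$
because on $\R$ the logarithm of the modulus of the $q$-th factor is at most $\log^+(|x|/km_{q-1})+\log^+(|x|/km_q)$.

Take $z=iR$ and $N$ large. All factors are then at least $1$. Those with $m_q\le R$ contribute at least $\om(R)-\log^+(R/m_0)-\nu(R)\log k$ to $\log P(iR)$. Those with $R<m_q\le2R$ contribute at least $\frac12(\nu(2R)-\nu(R)-1)\log(1+1/(4k^2))$. The total is at most $\om(R)+C$, so $n(2R)\le Cn(R)$ by \eqref{logn}.
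\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dual} we have to show that $(*)$ and $(iii)$ are equivalent. By Lemma \ref{doubling} we may assume that $n$ is doubling.

$(iii)\Rightarrow(*)$: Fix $h\ge1$, take $k$ from $(iii)$, and set $k'=e^{C_1+1}k$, with $C_1$ as in Lemma \ref{bump}. For $x\in\R^d$ write $j=n(|x|/k')$. By \eqref{incr} and doubling, there is $C_2\ge2$, independent of $x$, such that
\begin{equation}\label{C2}
\om(|x|+1)\le\om(|x|/k')+C_2j,\qquad r_j\le C_2\rho(|x|).
\end{equation}
Let $\theta(S)$ be the harmonic measure at $0$ of the circle $|\zeta|=S$ with respect to $\{|\zeta|<S\}\setminus[1,2]$. It tends to $0$ as $S\to\infty$. Choose $\eta>0$ so small that $2\eta C_1C_2\le1/k$, and that $S=1/(\eta C_1r_0)$ satisfies $S>2$ and $\theta(S)\le1/C_2$. Put $l=\max(2k',C_1/\eta)$.

Let $P$ be a polynomial with $\|P\|_l^*\le1$. It suffices to bound $\xi=\log|P|_h$, and we may assume that $\xi\ge0$. For $x\in K_{1/k}$ consider the polynomial
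$$
F(\zeta)=\int_{\R^d}P(x+\zeta\eta y)\psi_j(y)\dd y,\qquad F(0)=P(x).
$$
For $1\le\zeta\le2$ we have $F(\zeta)=\int P\varphi$, where $\varphi=(\zeta\eta)^{-d}\psi_j((\cdot-x)/(\zeta\eta))$. The support of $\varphi$ lies within distance $2\eta C_1r_j\le\min(1,\rho(|x|)/k)$ of $x$, hence in $K$. Moreover, $\|\varphi\|_l\le\eta^{-d}\exp(C_1j+\om((|x|+1)/l))$. Therefore
$$
\log|F(\zeta)|\le\om(|x|/k')+C_1j+C,\qquad1\le\zeta\le2.
$$
For $|\zeta|\le S$ and $y$ in the support of $\psi_j$ we have $|\zeta\eta y|\le1$. Thus \eqref{C2} gives
$$
\log|F(\zeta)|\le\xi+\om(|x|/k')+C_2j,\qquad|\zeta|\le S.
$$
The two-constants theorem and \eqref{incr} now yield
$$
\log|P(x)|\le\om(|x|/k')+(C_1+1)j+\frac\xi2+C\le\om(|x|/k)+\frac\xi2+C,
$$
with constants independent of $P$ and $x$. Applying $\PL(h,k)$ to $\log|P|-\xi/2-C$, we get $\xi\le\xi/2+C$. So $\xi$ is bounded.

$(*)\Rightarrow(iii)$: We may assume that $h\ge L_{d+2}$. Take $l$ from $(*)$ for $h'=L_{d+2}h$. Let $k\ge1$, to be fixed below, and let $u\in\PSH$ satisfy $u\le\om(|\cdot|/k)$ on $K_{1/k}$. Let $\xi$ be the maximum of $u-\om(|\cdot|/h)$, attained at $z_0$. We have to bound $\xi$, and we may assume that $\xi\ge0$.

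Apply Lemma \ref{dbar} to $v=u-\xi$ and $z_0$. We have $v\le\om(|\cdot|/h)$ with equality at $z_0$. By \eqref{absorb}, the resulting polynomial satisfies $|P|_{h'}\ge c$ and, taking $\tau=1$, also $|P|_1\le C$. In view of $(*)$,
\begin{equation}\label{c0}
\|P\|_l^*\ge c_0>0,\qquad|P(z)|\le Ce^{\om(|z|)},
\end{equation}
where $c_0$ and $C$ depend on neither $u$ nor $k$. We now estimate $\int|P\varphi|$ for $\varphi\in U_l$.

Given $\lambda$, take $\eta$ from Lemma \ref{flat}$(b)$. By \eqref{c0} and \eqref{incr},
$$
\int_{\R^d\setminus K_\eta}|P\varphi|\dd x\le C\int_{\R^d}e^{-(\lambda-\log(2l))n(|x|)}\dd x.
$$
By \eqref{logn}, the right-hand side tends to $0$ as $\lambda\to\infty$. We fix $\lambda$, and with it $\eta$, so that it is at most $c_0/2$.

Next let $x\in K_\eta$ and $t=\eta\rho(|x|)/2\le1/2$. For real $y$ with $|y-x|\le t$, \eqref{poly} gives $\delta_K(y)\ge t\ge c\eta\rho(|y|)$. Hence these points lie in $K_{1/k}$ provided that $k\ge1/(c\eta)$. Lemma \ref{twoconst} then applies with
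$$
b_0=\om((|x|+1)/k)-\xi,\qquad b=\xi+n(|x|+1)\log k.
$$
With $\tau=t/(6n(|x|+1))$ it gives
$$
v\le\om((|x|+1)/k)-\frac\xi2+\frac12\log k\quad\text{on }x+B(\tau).
$$
By \eqref{poly}, $1/\tau$ is bounded by a polynomial in $|x|$. So Lemma \ref{dbar} yields
$$
|P(x)|\le C\sqrt k\,e^{-\xi/2}(1+|x|)^{N}e^{\om((|x|+1)/k)},\qquad x\in K_\eta,
$$
where $N$ depends only on $\M$, $\A$ and $d$. Fix $k\ge\max(1/(c\eta),L_{N+d+1}l)$. Then $\int_{K_\eta}|P\varphi|\le Ce^{-\xi/2}$ by \eqref{absorb}. Together with \eqref{c0} this gives $c_0\le c_0/2+Ce^{-\xi/2}$, which bounds $\xi$.
\end{proof}

\begin{corollary}
The mapping $\mathcal M:\SMA(K)\to\Lambda_\M$ is not bijective for any $K$.
\end{corollary}
\begin{proof}
If it is surjective, choose $\varphi$ with integral $1$ and all other moments zero. Then $x_1\varphi$ belongs to $\SMA(K)$ by \eqref{absorb}, and it is a nonzero element of the kernel.
\end{proof}

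\section{The series condition}\label{sect-series}
We now replace the family of conditions in Theorem \ref{main}$(iii)$ by an explicit test.

\begin{theorem}\label{series}
Let $\M$, $\A$ and $K$ be as in Theorem \ref{main}. Suppose, in addition, that $\M$ satisfies $\mg$ or that some $K_\ep$ is thick. Then $\mathcal M:\SMA(K)\to\Lambda_\M$ is surjective if and only if, for some $\ep>0$,
$$
\limsup_{p\to\infty}\frac1p\sum_{q\ge p}g_{K_\ep}(m_p,m_q)<\infty.
$$
\end{theorem}

Until the proof of the theorem, we fix $E\subseteq\R^d$ and write $g=g_E$.

\begin{lemma}\label{thick}
Let $\M$ satisfy $\mg$. If $E$ satisfies \eqref{S}, or $\PL(1,k)$ for some $k$, then $E$ is thick.
\end{lemma}
\begin{proof}
Under \eqref{S}, monotonicity gives $g(m_p,m_{2p})\le C$ for large $p$. For large $T$ let $p$ be the largest index with $m_{2p}\le T$. Then $T<m_{4p}\le Cm_p$, and $g(T,T)\le C$ by \eqref{slope}.

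Now assume $\PL(1,k)$. Let $u\in\mathcal L$ be nonpositive on $E\cap B(T)$, with $b=\max_{B(T)}u>0$. Put $N=\nu(T/(ek))$ and $v=Nu/(1+b)$. For $|x|>T$, \eqref{slope} and \eqref{incr} give $v(x)\le N\log(e|x|/T)\le\om(|x|/k)$. Hence $v\le\om(|\cdot|/k)$ on $E$, and so $v\le\om(|\cdot|)+C$ on $\C^d$. By \eqref{mgom} there is $L$ such that $\om(T/L)+C\le N/2$ for all large $T$. Using \eqref{slope} again, we get
$$
N\,\frac{b-\log L}{1+b}\le\max_{B(T/L)}v\le\frac N2.
$$
Thus $b\le1+2\log L$.
\end{proof}

Suppose that $E$ is thick, say $g(T,T)\le\kappa$ for $T\ge T_0$, with $\kappa\ge1$. Applying Lemma \ref{glue} to the functions that compete for $g(R,T')$, we get
\begin{equation}\label{submult}
g(R,T')\le\frac{g(R,T)\,g(LT,T')}{\log L},\qquad T_0\le R\le T<LT\le T'.
\end{equation}
For $L=e^{2\kappa}$ and $T'=LT$ this gives $g(R,LT)\le g(R,T)/2$. Hence there is $\delta>0$ such that
\begin{equation}\label{decay}
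g(R,T')\le2(T/T')^\delta g(R,T),\qquad T_0\le R\le T\le T'.
\end{equation}

\begin{proposition}\label{equiv}
For a thick set $E\subseteq\R^d$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $E$ satisfies $\PL(1,k)$ for some $k$.
\item[$(b)$] $E$ satisfies \eqref{S}.
\item[$(c)$] $n$ is doubling, and there are $C_3,R_0\ge1$ such that, for $R\ge R_0$,
$$
\int_R^\infty g(R,T)\big(n(R)+\om(T)-\om(R)\big)\frac{\dd T}T\le C_3n(R).
$$
\item[$(d)$] For every $h\ge1$ there is $k$ such that $E$ satisfies $\PL(h,k)$.
\end{itemize}
\end{proposition}
\begin{proof}
$(a)\Rightarrow(b)$: By Lemma \ref{doubling}, $n$ is doubling. Put $k'=e^\kappa k$, and let $p\ge1$ satisfy $m_p\ge T_0$. For $p\le q\le N$ let $u_q\in\mathcal L$ be any nonnegative function that vanishes on $E\cap B(k'm_q)$. By thickness and \eqref{slope}, $u_q(x)\le\log^+(|x|/km_q)$ on $E$. Consequently
$$
u(z)=\sum_{q<p}\log^+\frac{|z|}{km_q}+\sum_{q=p}^Nu_q(z)
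$$
is at most $\om(|\cdot|/k)$ on $E$, and so at most $\om(|\cdot|)+C$ everywhere. Recall that $\om(m_p)=\sum_{q<p}\log(m_p/m_q)$. On the sphere $|z|=2m_p$, and hence on $B(2m_p)$, we obtain
$$
\sum_{q=p}^Nu_q\le C+\nu(2m_p)\log2+p\log k\le Cp.
$$
Here we used $\nu(2m_p)\le Cn(m_p/2)\le C(p+1)$.

Since $u_q\ge0$, its maximum over $B(m_p)$ is at most $4^d$ times its mean over $B(2m_p)$. Thus $\sum_q\max_{B(m_p)}u_q\le Cp$. The functions $u_q$ were chosen independently of each other, so
$$
\sum_{q\ge p}g(m_p,k'm_q)\le Cp.
$$
By doubling, there is an integer $J$ such that $\nu(k'm_q)\le Jq$, that is, $m_{Jq}>k'm_q$, for all $q\ge1$. Therefore
$$
\sum_{q\ge p}g(m_p,m_q)\le Jp\kappa+J\sum_{q\ge p}g(m_p,m_{Jq})\le Cp.
$$

$(b)\Rightarrow(c)$: For large $R$ take $p=\nu(R)$. Then $R<m_p$, and \eqref{S} gives
\begin{equation}\label{SR}
\sum_{m_q>R}g(R,m_q)\le Cn(R).
\end{equation}
By \eqref{real}, each index with $R<m_q\le2R$ contributes at least $\operatorname{arcsinh}(1/2)$ to this sum. So $n$ is doubling. Next, \eqref{decay} implies that
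$$
\int_S^\infty g(R,T)\Big(1+\log\frac TS\Big)\frac{\dd T}T\le Cg(R,S),\qquad S\ge R\ge T_0.
$$
For $T\ge R$ we have $\om(T)-\om(R)=\nu(R)\log(T/R)+\sum_{m_q>R}\log^+(T/m_q)$. Hence the integral in $(c)$ is at most $Cn(R)g(R,R)+C\sum_{m_q>R}g(R,m_q)$, and \eqref{SR} applies.

$(c)\Rightarrow(d)$: We may assume that $h\ge e$. By doubling, we can choose $t>1$ so large that $\eta=C_3/\log t$ satisfies
$$
\eta\le\frac12,\qquad2\eta(1+\log h)\,n(R)\le n\Big(\frac R{eh}\Big)\quad\text{for all }R.
$$
Set $k=eht$, and let $u\in\PSH$ satisfy $u\le\om(|\cdot|/k)$ on $E$. Let $\xi$ be the maximum of $u-\om(|\cdot|/h)$, attained at $z_0$. We may assume that $\xi>0$. Put
$$
R=\max(|z_0|,R_0),\qquad b_0=\om\Big(\frac R{eh}\Big),\qquad D=\xi+\om\Big(\frac Rh\Big)-b_0.
$$
Then $\max_{B(R)}u\ge b_0+D-\om(R_0)$, and $D\ge\xi+\nu(R/(eh))$ by \eqref{incr}. By $(c)$ there is $T\in[R,tR]$ with
$$
g(R,T)\big(n(R)+\om(T)-\om(R)\big)\le\eta\,n(R).
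$$
On $E\cap B(T)$ we have $u\le b_0$. On $B(eT)$ we have
$$
u\le\xi+\om(T)\le b_0+D+\om(T)-\om(R)+n(R)\log h.
$$
Lemma \ref{glue}, with $L=e$, now gives
$$
D-\om(R_0)\le\eta D+\eta(1+\log h)\,n(R)\le\frac D2+\frac12n\Big(\frac R{eh}\Big).
$$
It follows that $\xi\le2\om(R_0)+1$.

$(d)\Rightarrow(a)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
The sets $K_\ep$ grow as $\ep$ decreases. Thickness, \eqref{S} and $\PL(h,k)$ all pass to larger sets.

If $\mathcal M$ is surjective, then $K_{1/k}$ satisfies $\PL(1,k)$ for all large $k$ by Theorem \ref{main}. For large $k$ this set is thick, by hypothesis or by Lemma \ref{thick}. So it satisfies \eqref{S} by Proposition \ref{equiv}.

Conversely, suppose that $K_\ep$ satisfies \eqref{S}. After decreasing $\ep$, it is thick for the same reasons. Proposition \ref{equiv} gives, for each $h$, some $k\ge1/\ep$ such that $K_\ep$ satisfies $\PL(h,k)$. Since $K_\ep\subseteq K_{1/k}$, Theorem \ref{main} applies.
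\end{proof}

\section{Critical orders}\label{sect-ex}
For $E\subseteq\R^d$ we define $\ga(E)$ as the infimum of all $s>0$ for which there are $C,R_0$ with
$$
g_E(R,T)\le C(R/T)^{1/s},\qquad R_0\le R\le T.
$$
Then $\ga(E)\in[1,\infty]$ by \eqref{real}. By \eqref{decay}, $\ga(E)$ is finite if and only if $E$ is thick. For the classical spaces $\mathcal S^\sigma_s(K)$ we have $\rho(t)\asymp(1+t)^{-(\sigma-1)/s}$.

\begin{corollary}\label{gevrey}
Let $s>0$ and $\sigma>1$. The moment mapping on $\mathcal S^\sigma_s(K)$ is surjective if and only if, for some $\ep>0$,
$$
s>\ga\big(\{x\in\R^d\mid\delta_K(x)\ge\ep(1+|x|)^{-(\sigma-1)/s}\}\big).
$$
\end{corollary}
\begin{proof}
By Theorem \ref{series} it suffices to show that, for $m_p=(p+1)^s$, condition \eqref{S} is equivalent to $s>\ga(E)$. If $s>\ga(E)$, the series is dominated by $C\sum_{q\ge p}(p/q)^{\theta}$ with $\theta>1$, and \eqref{S} holds.

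Conversely, assume \eqref{S}. Then $E$ is thick by Lemma \ref{thick}. Since $\nu(t)=\lfloor t^{1/s}\rfloor$, Proposition \ref{equiv}$(c)$ gives
$$
\int_1^\infty g_E(R,tR)\,t^{1/s}\frac{\dd t}t\le C
$$
for all large $R$. Hence there is $t_1$ such that, for each large $R$, some $t\in[1,t_1]$ satisfies
$$
g_E(R,tR)\le e^{-1}(et)^{-1/s}\le(et)^{-1/s-\delta},\qquad\delta=1/\log(et_1).
$$
By \eqref{submult}, $g_E(R,T)\le(et)^{-1/s-\delta}g_E(etR,T)$ whenever $T\ge et_1R$. Repeat this step until the first argument exceeds $T/(et_1)$, and bound the last factor by $\kappa$. The result is $g_E(R,T)\le C(R/T)^{1/s+\delta}$, so $\ga(E)<s$.
\end{proof}

In the next result $\M$ need only satisfy $\dc$, and cones are understood to be non-empty.

\begin{corollary}\label{cones}
Consider $\mathcal M:\SMA(K)\to\Lambda_\M$.
\begin{itemize}
\item[$(a)$] Let $K$ contain a translate of an open cone. Then $(\ga_2)$ is sufficient for surjectivity. It is also necessary if $K$ lies in a half-space.
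\item[$(b)$] Let $K$ contain translates of an open cone $\Gamma$ and of $-\Gamma$. Then $\mathcal M$ is surjective if and only if $(\ga_1)$ holds.
\item[$(c)$] Let $K$ be convex or semialgebraic, and suppose that it contains no translate of an open cone. Then $\mathcal M$ is not surjective.
\end{itemize}
In particular, for convex $K\ne\R^d$, the mapping is surjective if and only if $(\ga_2)$ holds and the recession cone of $K$ has interior points.
\end{corollary}
\begin{proof}
$(a)$ and $(b)$: There are a closed real ball $D\subseteq B(1)$ of positive radius and $t_0>0$ such that $tD\subseteq K_1$ for $t\ge t_0$. In case $(b)$ we may arrange this for all real $t$ with $|t|\ge t_0$. By the Bernstein-Walsh inequality, there is $L$ such that every homogeneous polynomial $Q$ of degree $i$ satisfies $|Q(z)|\le(L|z|/2)^i\max_D|Q|$ on $\C^d$. Put
$$
X=\{\zeta y\mid\zeta\in\C,\ |\zeta|\le LR,\ y\in D\}.
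$$
Expanding a polynomial $P$ into homogeneous parts, we get $\max_{B(R)}|P|\le2\max_X|P|$. Passing to powers of $P$ shows that $B(R)$ lies in the polynomial hull of $X$. Thus $\max_{B(R)}u\le\max_Xu$ for all $u\in\mathcal L$, by \cite[Thm.\ 4.3.4]{H2}.

Suppose that $u\le0$ on $K_1\cap B(T)$, with $T\ge R\ge2t_0$. For $y\in D$, the function $\zeta\mapsto u(\zeta y)$ is bounded above by the Green function of $[t_0,T]$. In case $(b)$ it is bounded by that of $[-T,-t_0]\cup[t_0,T]$. Hence $g_{K_1}(R,T)\le C(R/T)^{1/2}$ in case $(a)$, and $g_{K_1}(R,T)\le CR/T$ in case $(b)$. In particular, $K_1$ is thick.

In the other direction we have \eqref{real}. If, after a rotation, $K\subseteq\{x_1\ge-a\}$ with $a>0$, then the Green function of $[-a,T]$ gives $g_K(R,T)\ge c(R/T)^{1/2}$ for $R\ge2a$. Now apply Theorem \ref{series}.

$(c)$: We claim that the limit directions of $K$ at infinity lie in the zero set of a nonzero homogeneous polynomial $Q$, of degree $i\ge1$ say. If $K$ is convex, they lie in the recession cone, which is contained in a hyperplane. If $K$ is semialgebraic, the limit directions of $\partial K$ generate a semialgebraic cone $Z$ of dimension less than $d$. A limit direction of $K$ outside $Z$ would have a convex conic neighborhood whose far part meets $K$ but not $\partial K$. That part would lie in $K$, contrary to the hypothesis. This proves the claim.

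Normalize $Q$ by $\max_{B(1)}|Q|=1$. Since $|Q(x)|^{1/i}=o(|x|)$ on $K$, the functions $u_N=\sum_{q\le N}\log^+(|Q|^{1/i}/m_q)\in\PSH$ satisfy $u_N\le\om(|\cdot|/k)+C_k$ on $K$ for every $k$, uniformly in $N$. So $\PL(2,k)$ would imply that $\om(R)-\om(R/2)$ is bounded, which contradicts \eqref{incr}. Theorem \ref{main} finishes the proof.
\end{proof}

Thus the solid forward light cone behaves like the half-line, and the full light cone behaves like the line. The region above a parabola admits no surjectivity at all. We finally turn to sets with many gaps.

\begin{proposition}\label{intervals}
Let $x_j>0$ increase to infinity, and suppose that the numbers $\Delta_j=\log(x_{j+1}/x_j)$ satisfy $\Delta_j\to0$ and $\Delta_{j+1}/\Delta_j\to1$. Let $I_j$ be the closed interval with center $x_j$ and length $\ell_j=o(x_j\Delta_j)$, and suppose that
$$
\Delta_j\log(x_j/\ell_j)\to\tau\in[0,\infty].
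$$
If $E\subseteq\R$ agrees with $\bigcup_jI_j$ outside a bounded set, then $\ga(E)$ is the unique solution $\ga\in[2,\infty]$ of $\pi\ga\cot(\pi/\ga)=\tau$.
\end{proposition}
\begin{proof}
The function $\pi\ga\cot(\pi/\ga)$ increases from $0$ to $\infty$ on $[2,\infty]$. As $E$ lies in a half-line, $\ga(E)\ge2$. After discarding finitely many intervals, the $I_j$ are disjoint subsets of $E\cap(0,\infty)$. Fix $s>2$ and set
$$
W(z)=\sum_j\frac{x_j^{1/s}\Delta_j}{\ell_j}\int_{I_j}\log\Big|1-\frac zt\Big|\dd t.
$$
This function is continuous and subharmonic on $\C$, and harmonic off the intervals.

For $z=Re^{i\theta}$, $0\le\theta\le2\pi$, let $w(z)$ be the term whose $x_j$ is nearest to $R$. Then $R^{-1/s}(W-w)(z)$ is a Riemann sum, of mesh tending to zero, for the integral below. Each remaining $I_j$ is at distance at least $cx_j\Delta_j$ from $R$. After scaling by $R$, each term is therefore dominated by the integral over its own cell of a fixed integrable function. By dominated convergence,
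$$
R^{-1/s}(W-w)(z)\longrightarrow\int_0^\infty\log\Big|1-\frac{e^{i\theta}}t\Big|\,t^{1/s-1}\dd t=\frac{\pi s\cos((\theta-\pi)/s)}{\sin(\pi/s)}
$$
as $R\to\infty$, uniformly in $\theta$. The limit has its minimum $\pi s\cot(\pi/s)$ on the positive axis. The mean of $\log|1-z/t|$ over $I_j$ is at least $\log(\ell_j/x_j)-C$ for all $z$, and it equals $\log(\ell_j/x_j)+O(1)$ for $z\in I_j$. Hence $-\tau-o(1)\le R^{-1/s}w(z)\le o(1)$. Moreover, $R^{-1/s}w(z)$ tends to $-\tau$ along $E$ and to $0$ along the negative axis.

Suppose that $\pi s\cot(\pi/s)<\tau$. Then $W$ is bounded above on $E$, while $\max_{B(R)}W\asymp R^{1/s}$. Lemma \ref{glue} gives $g_E(R,T)\ge c(R/T)^{1/s}$ for large $R$, so $\ga(E)\ge s$.

Suppose that $\pi s\cot(\pi/s)>\tau$. Then $W(z)+C_0\asymp1+|z|^{1/s}$ for a suitable $C_0$. Let $u\in\mathcal L$ be nonnegative and vanish on $E\cap B(T)$, and put $b=\max_{B(T)}u$. The maximum principle in $\{|z|<T\}\setminus\bigcup_jI_j$ gives $u\le CbT^{-1/s}(W+C_0)$. So $u\le Cb(R/T)^{1/s}$ on $B(R)$ for $1\le R\le T$. Taking $R=T/L$ with a large fixed $L$ and using \eqref{slope}, we get $b\le b/2+\log L$ for $T\ge L$. Thus $b$ is bounded, and $\ga(E)\le s$.
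\end{proof}

\begin{example}
We consider the spaces $\mathcal S_s^\sigma(K)$, where $K$ is a union of intervals as in Proposition \ref{intervals}. If $\ell_j\ge cx_j^{-(\sigma-1)/s}$, then for small $\ep$ the set $K_\ep$ contains their middle thirds. This does not change $\tau$, so $\ga(K_\ep)=\ga(K)$ and Corollary \ref{gevrey} applies.

$(1)$ Let $K=\bigcup_j\{|x-e^{b\sqrt j}|\le1\}$ with $b>0$. Then $\tau=b^2/2$, and $\mathcal M$ is surjective if and only if $s>2$ and $\pi s\cot(\pi/s)>b^2/2$. Every number in $(2,\infty)$ thus occurs as a critical order, for a set with only $O(\log^2T)$ intervals in $[0,T]$.

$(2)$ Let $K=\bigcup_j\{|x-e^{j^a}|\le1\}$. For $0<a<1/2$ we have $\tau=0$, and the condition is $s>2$, as on the half-line. For $1/2<a<1$ we have $\tau=\infty$, and $\mathcal M$ is surjective for no $s$.

$(3)$ Let $K=\bigcup_{j\ge1}\{|x-j|\le j^{-a}\}$ with $a>0$. Here $\tau=0$. If $(\sigma-1)/s<a$, then every $K_\ep$ is bounded, hence not thick. So $\mathcal M$ is surjective if and only if $2<s\le(\sigma-1)/a$.
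\end{example}

\begin{remark}
In \cite[Sect.\ 5]{D25} the boundary layer is measured by the Taylor bound $T_\A(t)=\inf_pt^pA_p/p!$ instead of by the tails $r_j$. Let $K$ be the closure of its interior, and let $\A$ satisfy $\mg$ and $(\ga_1)$. It is shown there that every sequence is the moment sequence of a rapidly decreasing function of class $\A$ supported in $K$ if and only if the following holds: for some $h>0$ and all $N$, the polynomials with
$$
\sup_{x\in K}|P(x)|\,T_\A\big(h\min(1,\delta_K(x))\big)(1+|x|)^{-N}<\infty
$$
form a finite-dimensional space. The two hypotheses on $\A$ were expected to be superfluous. Lemma \ref{flat}$(a)$ shows that $(\ga_1)$ cannot be omitted.

Take $a_q=(q+1)\log^2(q+e)$ and $K=\bigcup_{j\ge3}\{|x-j|\le(\log\log j)^{-3/2}\}$. Since $T_\A(t)\ge t^{\exp(t^{-1/2})}$ for $t<1$, we have $T_\A(h\delta_K(j))=j^{-o(1)}$. So the above polynomials have degree at most $N$. On the other hand, $r_i\asymp1/\log i$. Hence every $\varphi$ supported in $K$ with $|\varphi^{(i)}|\le h^iA_i$ for all $i$ satisfies $|\varphi|\le e^{-\log^2j}$ on the $j$-th interval, for $j\ge j(h)$. Its $p$-th moment is therefore bounded by a constant $C_p(h)>0$ independent of $\varphi$. The sequence $c_p=p\max\{C_p(h)\mid h=1,\dots,p+1\}$ is then not the moment sequence of any function of the class supported in $K$.
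\end{remark}

\end{document}
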